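\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Shielding Arbitrary Contents at All Energies:\\
The Sharp Integrability Threshold in Inverse Potential Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a compactly supported real potential in $L^p(\R^n)$, $n\geq 3$, from measurements at all energies. We prove that the scattering operator determines the potential if and only if $p\geq \min(n/2,2)$, and that the same holds for the family of Dirichlet-to-Neumann maps at all non-real energies. The main step is the construction of a perfect barrier around a prescribed region. The barrier is a nonpositive potential in weak $L^{\min(n/2,2)}$. Its Schr\"odinger operator is essentially self-adjoint and has a unitary scattering operator, yet no wave enters or leaves the region. Exterior measurements are therefore exactly independent of the potentials and sources placed inside. The construction also gives counterexamples to the multidimensional Borg--Levinson theorem below the threshold.
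\end{abstract}

\section{Introduction}

This paper addresses the question of how singular a potential can be if it is to be determined by scattering experiments at all energies. Equivalently, we ask how singular a potential must be in order to hide something from all such experiments.

Let $n\geq 3$, and let $\Omega$ be either $\R^n$ or a bounded smooth domain in $\R^n$. By a \emph{potential} we mean a real function $q\in L^1(\Omega)$ with compact support in $\Omega$. We associate with it the operator
\begin{equation}\label{eq:T}
T_qu=-\Delta u+qu,\qquad
\Dom T_q=\{u\in H^1_0(\Omega):\ qu\in L^1(\Omega),\ -\Delta u+qu\in L^2(\Omega)\}.
\end{equation}
Measurements have an unambiguous meaning only if $q$ alone fixes the dynamics, so we make the following definition.

\begin{defn}\label{def:admissible}
A potential $q$ is \emph{admissible} in $\Omega$ if $T_q$ is essentially self-adjoint in $L^2(\Omega)$. The closure of $T_q$ is then denoted by $H_q$.
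\end{defn}

Every $q\in L^{n/2}$ is admissible, and $H_q=T_q$ is then the usual form sum. If $\Omega=\R^n$, the data of an admissible potential is the \emph{scattering operator}
\begin{equation}\label{eq:S}
S_q=W_+^*W_-,\qquad W_\pm\varphi=\lim_{t\to\pm\infty}e^{itH_q}e^{-itH_0}\varphi .
\end{equation}
If $\Omega$ is bounded, the data is the family of \emph{Dirichlet-to-Neumann maps}
\begin{equation}\label{eq:DN}
\Lambda_q(z)f=\partial_\nu u|_{\partial\Omega},\qquad
u=F-(H_q-z)^{-1}(-\Delta-z)F,\qquad z\in\mathbb{C}\setminus\R .
\end{equation}
Here $f\in H^{3/2}(\partial\Omega)$, and $F\in H^2(\Omega)$ is any extension of $f$ that vanishes near $\supp q$. We check in Section~\ref{sec:spaces} that both objects are well defined. The inverse problem is to recover $q$ from \eqref{eq:S} or from \eqref{eq:DN}.

Uniqueness is classical for regular potentials. Faddeev \cite{Fad} recovered $q$ from the high-energy limit of the scattering amplitude, and Enss and Weder \cite{EW} developed a time-dependent method. For bounded domains, the multidimensional Borg--Levinson theorem of Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{Nov} recovers $q$ from the Dirichlet eigenvalues and the normal derivatives of the eigenfunctions; see also \cite{Iso}. It was extended to $L^p$ with $p>n/2$ in \cite{PS}, and to $L^{n/2}$ in \cite{Poh}. One energy is in fact sufficient, by the work of Sylvester and Uhlmann \cite{SU} and, for $L^{n/2}$ potentials, of Lavine and Nachman (see \cite{DKS}).

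Fewer negative results are available. Greenleaf, Lassas and Uhlmann \cite{GLU} obtained nonuniqueness from potentials with a non-integrable singularity on a hypersurface, and approximate quantum cloaks at a fixed energy were constructed in \cite{GKLU}. A repulsive potential that grows like a sufficiently large multiple of the inverse square of the distance to a surface confines a particle at all energies \cite{NN}. An attractive one-dimensional example is given in \cite{Sil}. These confining potentials are not integrable either. The closest result to ours is the recent theorem of Chen, Jiang, Liu and Tao \cite{CJLT} that, for $1\leq p<n/2$, distinct potentials in $L^p$ can have the same Cauchy data. This makes $n/2$ the sharp exponent at \emph{one} energy. It does not decide the problem at all energies, and we know of no earlier counterexample to that problem with integrable potentials.

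In this work we show that the sharp exponent at all energies is
\begin{equation}\label{eq:pn}
p_n=\min\Big(\frac n2,\,2\Big).
\end{equation}
Uniqueness holds in $L^{p_n}$ and already fails in the weak space $L^{p_n,\infty}$. Thus the use of all energies does not lower the threshold in dimensions three and four, while it lowers it from $n/2$ to $2$ in higher dimensions. The uniqueness half follows from known high-energy arguments. Our main contribution is the matching counterexample, which has the following strong form.

\begin{defn}\label{def:barrier}
Let $D\Subset\Omega$ be open. An admissible potential $V$ is a \emph{perfect barrier} for $D$ if $e^{-itH_V}$ commutes with multiplication by $\mathbf 1_D$ for all $t\in\R$.
\end{defn}

Our barrier consists of many small attractive wells accumulating on $\partial D$. Each is close to a zero-energy resonance, as in the approximation of point interactions \cite{AGHH}, and is tuned to look repulsive from outside. That many small scatterers act as an effective potential is known from \cite{RT,FHT}, and highly concentrated potentials were used in \cite{KN,KT} to construct individual solutions that violate unique continuation. Here we have to control every solution at every energy. We do so by an energy inequality on a single cell, valid in a range of energies that grows as the cell approaches $\partial D$.

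Section~\ref{sec:main} describes the barrier and states the main results. The proofs are given in Section~\ref{sec:proof}.

\section{Barrier construction and the main results}\label{sec:main}

Unless another dependence is indicated, $c$ and $C$ denote positive constants that depend only on $n$. We write $B$ for the unit ball and $r=|x|$.

We begin with a single well. Fix a smooth radial function $U$ on $\R^n$ with $\Delta U\leq 0$ and $U(y)=|y|^{2-n}$ for $|y|\geq 1/2$, for instance the Newtonian potential of a suitable bump function. Then $1\leq U\leq C$ in $B$. Let $c_*=c_*(n)\in(0,1/2)$ be the small constant of Lemma~\ref{lem:well} below. For parameters with
\begin{equation}\label{eq:small}
0<\kappa\leq c_*,\qquad 0<\tau\leq (c_*\kappa)^{1/(n-2)},
\end{equation}
we set
\begin{equation}\label{eq:Q}
Q_{\kappa,\tau}(x)=\frac1{\tau^2}\,\frac{(\Delta U)(x/\tau)}{U(x/\tau)-\tau^{n-2}/\kappa}\quad\text{for } r\leq\tau,
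\qquad Q_{\kappa,\tau}(x)=0\quad\text{for } r>\tau .
\end{equation}
This function is smooth and radial, and $-C\tau^{-2}\leq Q_{\kappa,\tau}\leq 0$. The sensitivity of the well to the energy will be measured by
\begin{equation}\label{eq:Theta}
\Theta(\tau)=\tau^{4-n}+\int_\tau^1 s^{3-n}\,ds .
\end{equation}

Next let $D$ be a nonempty bounded open set whose boundary $\Sigma$ has Lebesgue measure zero, and put $d(x)=\operatorname{dist}(x,\Sigma)$. Let $k_0$ be any integer so large that
\begin{equation}\label{eq:k0}
\sqrt n\,2^{-k}<\frac1{3k(k+1)},\qquad 2\cdot2^{-n(k+1)}\leq k^{-10}\qquad\text{for all } k\geq k_0 .
\end{equation}
For $k\geq k_0$, let $X_k$ be the union of the closed dyadic cubes of side $2^{-k}$ that meet $\{d\leq 1/k\}$. The sets $X_k$ decrease to $\Sigma$. The \emph{layer}
\[
L_k=\overline{X_k\setminus X_{k+1}}
\]
is a finite union of dyadic cubes of side $2^{-k-1}$, which we call \emph{blocks}. We list all the blocks in a sequence, layer after layer.

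Consider a block of $L_k$, of volume $v=2^{-n(k+1)}$. We divide it into $N$ equal cubes of side $4\rho$, called \emph{cells}, so that $N(4\rho)^n=v$. To the $j$th cell, $1\leq j\leq N$, we assign the numbers
\begin{equation}\label{eq:param}
\kappa=k^5\rho^2,\qquad
\tau=\begin{cases}2^{-N-j}, & n=3,4,\\ (\rho^4/v)^{1/(n-4)}, & n\geq5,\end{cases}
\qquad \varepsilon=\rho\tau .
\end{equation}
For a fixed block, $\kappa$, $\tau^{n-2}/\kappa$ and $\varepsilon$ all tend to zero as $N\to\infty$. We can therefore choose $N$, one block at a time, so that \eqref{eq:small} holds and each $\varepsilon$ in the block is at most half of every $\varepsilon$ in the earlier blocks. We have $\Theta=1$ if $n=3$, $\Theta\leq3N$ if $n=4$, and $\Theta\leq 2\tau^{4-n}$ if $n\geq5$. In all cases,
\begin{equation}\label{eq:sens}
\rho^4\,\Theta(\tau)\leq 2v\leq k^{-10}.
\end{equation}

Let $x_\cC$ be the centre of a cell $\cC$, and let $\rho_\cC,\kappa_\cC,\tau_\cC,\varepsilon_\cC$ be its parameters. The barrier is
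\begin{equation}\label{eq:V}
V(x)=\sum_{\cC}\frac1{\rho_\cC^{2}}\,Q_{\kappa_\cC,\tau_\cC}\Big(\frac{x-x_\cC}{\rho_\cC}\Big).
\end{equation}
It is nonpositive, smooth off $\Sigma$, and supported in $X_{k_0}\subset\{d\leq 2/k_0\}$. If $D=-D$, we list only one block from each pair $\pm P$ and fill the other by reflection. Then $V$ is even.

We can now state the main results.

\begin{thm}\label{thm:barrier}
The potential \eqref{eq:V} belongs to $L^{p_n,\infty}(\R^n)$, with
\begin{equation}\label{eq:weak}
|\{|V|>s\}|\leq Cs^{-p_n}\qquad\text{for all } s>0 .
\end{equation}
Let $\Omega$ be $\R^n$ or a bounded smooth domain containing $D\cup X_{k_0}$, and let $q$ be any bounded potential. Then the following hold.
\begin{enumerate}
\item[(i)] $V+q$ is admissible in $\Omega$ and is a perfect barrier for $D$.
\item[(ii)] $\mathbf 1_E(H_{V+q}-i)^{-1}$ is compact for every bounded measurable set $E\subset\Omega$.
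\item[(iii)] If $\Omega=\R^n$, then $S_{V+q}$ is unitary and does not depend on $q|_D$.
\item[(iv)] If $\Omega$ is bounded, then $\Lambda_{V+q}(z)$ does not depend on $q|_D$, for any $z\in\mathbb{C}\setminus\R$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
Let $n\geq3$ and $1\leq p\leq\infty$, and let $\Omega\subset\R^n$ be a bounded smooth domain. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $p\geq\min(n/2,2)$.
\item[(b)] Admissible potentials $q_1,q_2\in L^p(\R^n)$ with $S_{q_1}=S_{q_2}$ are equal.
\item[(c)] Admissible potentials $q_1,q_2\in L^p(\Omega)$ with $\Lambda_{q_1}(z)=\Lambda_{q_2}(z)$ for all $z\in\mathbb{C}\setminus\R$ are equal.
\end{enumerate}
Moreover, there are distinct $q_1,q_2\in L^{p_n,\infty}$, admissible in both $\R^n$ and $\Omega$, with the same scattering operator and the same maps $\Lambda(z)$. The corresponding operators in $\Omega$ have compact resolvent, the same eigenvalues with multiplicities, and orthonormal bases of eigenfunctions that coincide near $\partial\Omega$.
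\end{thm}

We add some remarks on the meaning and scope of these results.

\begin{rem}\label{rem:contents}
The hidden contents may be passive or active. By (i), a source supported in $D$ produces no field outside $D$, in either the stationary or the time-dependent problem. By (ii), $L^2(D)$ has an orthonormal basis of eigenfunctions of $H_{V+q}$. The barrier can also be made as small as we please: \eqref{eq:weak} gives $\|V\|_{L^p}\leq C_p|X_{k_0}|^{1/p-1/p_n}$ for $1\leq p<p_n$, and this tends to zero as $k_0\to\infty$. Hence any two bounded potentials in $\R^n$ acquire the same scattering operator after the addition of a common potential of arbitrarily small $L^p$ norm. We do not claim that the barrier itself is invisible.
\end{rem}

\begin{rem}\label{rem:canonical}
No boundary condition is imposed on $\Sigma$. We shall prove essential self-adjointness already on functions that vanish near $\Sigma$. Every domain between this minimal one and that of its adjoint leads to the same Hamiltonian, so the counterexample does not depend on the particular choice \eqref{eq:T}. The Hamiltonian is not bounded below (see Remark~\ref{rem:below}), and our results make no assertion about the threshold within the smaller class of semibounded operators.
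\end{rem}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Function spaces and operators}\label{sec:spaces}

The inner product of $L^2$ is linear in its first argument. For a compact set $K\subset\Omega$ we put
\[
\mathcal D_K=\{u\in H^2(\Omega)\cap H_0^1(\Omega):\ u=0\ \text{near } K\}.
\]
By an \emph{exterior cutoff} for $K$ we mean a function $J=1-\chi$, where $\chi\in C_c^\infty(\Omega)$ is real and equals one near $K$.

We shall use the following form of elliptic regularity. Let $q$ be a potential that is bounded outside each neighbourhood of $K$. Suppose that $u,f\in L^2(\Omega)$ satisfy $(u,(-\Delta+q)\varphi)=(f,\varphi)$ for all $\varphi\in\mathcal D_K$. Then
\begin{equation}\label{eq:reg}
Ju\in H^2(\Omega)\cap H^1_0(\Omega),\qquad \|Ju\|_{H^2}\leq C_{J,q,\Omega}\,(\|u\|_{L^2}+\|f\|_{L^2}).
\end{equation}
Indeed, interior regularity controls $u$ in $H^2$ near $\supp\nabla J$. Testing with $J\varphi$, where $\varphi\in H^2\cap H_0^1$, then shows that $Ju$ lies in the domain of the self-adjoint Dirichlet Laplacian, with the stated bound.

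Now let $q$ be admissible and $K=\supp q$. Since $\mathcal D_K\subset\Dom T_q$, the estimate \eqref{eq:reg} applies to every $u\in\Dom H_q$. Hence the normal derivative in \eqref{eq:DN} exists. The function $u$ there is independent of $F$, because two extensions differ by an element of $\mathcal D_K$. If $\Omega=\R^n$ and $\varphi$ is a Schwartz function, then both $(1-J)e^{-itH_0}\varphi$ and
\[
\frac{d}{dt}\,e^{itH_q}Je^{-itH_0}\varphi=-ie^{itH_q}[\Delta,J]e^{-itH_0}\varphi
\]
are $O(|t|^{-n/2})$ in $L^2$. Thus the wave operators \eqref{eq:S} exist. As usual, they are isometries and $e^{-itH_q}W_\pm=W_\pm e^{-itH_0}$.

\subsection{Proof of Theorem~\ref{thm:barrier}}

The first lemma says that the attractive well \eqref{eq:Q} has a positive boundary energy, as a repulsive potential would.

\begin{lem}\label{lem:well}
There are $c_*,c>0$ with the following property. Assume \eqref{eq:small}, and let $\zeta\in\mathbb{C}$ satisfy
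\begin{equation}\label{eq:zeta}
|\zeta|\leq c_*\kappa,\qquad |\zeta|\,\kappa\,\Theta(\tau)\leq c_* .
\end{equation}
Then every solution $u\in C^\infty(\overline B)$ of $(-\Delta+Q_{\kappa,\tau}-\zeta)u=0$ satisfies
\begin{equation}\label{eq:flux}
\re\int_{\partial B}\overline u\,\partial_ru\geq c\,\kappa\int_{\partial B}|u|^2 .
\end{equation}
If in addition $u=0$ on $\partial B$, then $u=0$ in $B$.
\end{lem}

\begin{proof}
The constants $C$ and $C_1$ in this proof are independent of $c_*\in(0,1/2)$. Write $Q=Q_{\kappa,\tau}$ and $a=\kappa\tau^{2-n}\geq1/c_*$, and put
\[
w(x)=1-aU(x/\tau),\qquad \phi(x)=1+aU(x/\tau).
\]
For $r\geq\tau$ we have $w=1-\kappa r^{2-n}$ and $\phi=1+\kappa r^{2-n}$. It follows from \eqref{eq:Q} that
\begin{equation}\label{eq:Qfacts}
\Delta w=Qw,\qquad |w|\leq\phi,\qquad |Q|\leq\frac{C}{r^2},\qquad
\Big|Q-\frac{\Delta\phi}{\phi}\Big|\leq\frac{Cc_*}{r^2}.
\end{equation}
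We split $u=u_0+u_1$, where $u_0$ is the spherical mean of $u$. Both parts solve the equation, and they are orthogonal on every sphere centred at the origin. It suffices to treat them separately.

\emph{The non-radial part.} Let $\nabla_T$ be the part of the gradient tangent to these spheres, and set
\[
\mathcal E=\int_B|\nabla u_1|^2,\qquad \mathcal T=\int_B|\nabla_Tu_1|^2,\qquad
\mathcal F=\re\int_{\partial B}\overline{u_1}\,\partial_ru_1=\mathcal E+\int_B(Q-\re\zeta)|u_1|^2 .
\]
Since $u_1$ has zero spherical means, the Poincar\'e and trace inequalities give
\begin{equation}\label{eq:poinc}
\int_B\frac{|u_1|^2}{r^2}\leq \mathcal T\leq \mathcal E,\qquad \int_{\partial B}|u_1|^2\leq C\mathcal E .
\end{equation}
Integration by parts along each ray shows that
\[
\int_B\Big(|\partial_ru_1|^2+\frac{\Delta\phi}{\phi}|u_1|^2\Big)
=\int_B\phi^2\Big|\partial_r\frac{u_1}{\phi}\Big|^2+\frac{\phi'(1)}{\phi(1)}\int_{\partial B}|u_1|^2
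\geq-(n-2)\kappa\int_{\partial B}|u_1|^2 .
\]
Together with \eqref{eq:Qfacts}, \eqref{eq:poinc} and $\kappa,|\zeta|\leq c_*$, this gives $\mathcal F\geq \mathcal T-Cc_*\mathcal E$. The bound $|Q|+|\zeta|\leq C_1r^{-2}$ gives $\mathcal F\geq \mathcal E-C_1\mathcal T$. Adding $C_1$ times the first inequality to the second, we obtain
\[
(1+C_1)\mathcal F\geq(1-C_1Cc_*)\mathcal E\geq \mathcal E/2
\]
if $c_*$ is small. By \eqref{eq:poinc}, both assertions of the lemma hold for $u_1$.

\emph{The radial part.} For $0<s\leq1$, let $K(\cdot,s)$ be the solution of the radial equation $(-\Delta+Q)K=0$ with $K(s,s)=0$ and $\partial_rK(s,s)=-s^{1-n}$. We claim that
\begin{equation}\label{eq:K}
|K(r,s)|\leq Cs^{2-n},\qquad 0<s\leq r\leq1 .
\end{equation}
If $s\geq\tau$, then $K=(r^{2-n}-s^{2-n})/(n-2)$ and the claim is clear. On $[0,\tau]$ we have $a/2\leq|w|\leq Ca$ and $|w'|\leq Ca/\tau$, and
\[
K(r,s)=-w(r)w(s)\int_s^r\frac{dt}{t^{n-1}w(t)^2},\qquad s\leq r\leq\tau .
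\]
So $|K|+\tau|\partial_rK|\leq Cs^{2-n}$ at $r=\tau$, and \eqref{eq:K} holds for $r\leq\tau$. In the remaining case $s<\tau<r$ it follows from
\[
K(r,s)=K(\tau,s)+\tau\,\partial_rK(\tau,s)\,\frac{1-(\tau/r)^{n-2}}{n-2}.
\]

Every bounded radial solution of $(-\Delta+Q)y=0$ on $0<r\leq 1$ is a multiple of $w$. By variation of constants, there is therefore $\alpha\in\mathbb{C}$ such that
\[
u_0(r)=\alpha w(r)+\zeta\int_0^rK(r,s)u_0(s)s^{n-1}\,ds .
\]
Splitting the integrals at $s=\tau$, we find
\begin{equation}\label{eq:moments}
\int_0^1 s\,\phi(s)\,ds\leq C(1+\kappa\Theta),\qquad
\int_0^1\phi(s)^2s^{n-1}\,ds\leq C(1+\kappa^2\Theta).
\end{equation}
By \eqref{eq:K}, the number $M=\sup|u_0-\alpha w|$ satisfies $M\leq C|\zeta|\big(M+|\alpha|(1+\kappa\Theta)\big)$. For small $c_*$, \eqref{eq:zeta} then gives $M\leq Cc_*|\alpha|$. If $\alpha=0$, then $u_0=0$. Otherwise we may take $\alpha=1$, and we have $|u_0|\leq2\phi$ and $|u_0(1)|\geq1/2$. The Wronskian identity, \eqref{eq:moments} and \eqref{eq:zeta} yield
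\[
|u_0'(1)w(1)-u_0(1)w'(1)|=\Big|\zeta\int_0^1u_0w\,s^{n-1}\,ds\Big|
\leq C|\zeta|(1+\kappa^2\Theta)\leq Cc_*\kappa .
\]
Since $w(1)=1-\kappa$ and $w'(1)=(n-2)\kappa$, we conclude that
\[
\re\frac{u_0'(1)}{u_0(1)}\geq(n-2)\kappa-Cc_*\kappa\geq\frac\kappa2
\]
for small $c_*$. This proves both assertions for $u_0$.
\end{proof}

For a cell $\cC$, let $B_\cC$ be the ball with centre $x_\cC$ and radius $\rho_\cC$, and put $G_\cC=\cC\setminus B_\cC$. Let $G_k$ be the union of the sets $G_\cC$ over the cells of $L_k$. Note that $V=0$ on $G_k$.

\begin{lem}\label{lem:cell}
There is $c_0>0$ such that the following holds. Let $\cC$ be a cell of $L_k$ and let $|z|\leq c_0k^5$. Let $u\in H^1(\cC)$, and suppose that $u|_{B_\cC}$ is smooth up to the boundary and solves $(-\Delta+V-z)u=0$. Then
\begin{equation}\label{eq:cell}
\int_\cC\big(|\nabla u|^2+(V-\re z)|u|^2\big)\geq c_0\int_{G_\cC}\big(|\nabla u|^2+k^5|u|^2\big).
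\end{equation}
If in addition $u=0$ on $G_\cC$, then $u=0$ on $\cC$.
\end{lem}

\begin{proof}
We take $c_0\leq c_*$ and rescale $B_\cC$ to the unit ball. The energy becomes $\zeta=\rho^2z$. By \eqref{eq:param} and \eqref{eq:sens},
\[
|\zeta|\leq c_*\kappa,\qquad |\zeta|\kappa\Theta\leq c_*k^{10}\rho^4\Theta\leq c_* .
\]
Thus Lemma~\ref{lem:well} applies. It gives the last assertion, and also
\[
\Phi:=\int_{B_\cC}\big(|\nabla u|^2+(V-\re z)|u|^2\big)
\geq c\,\frac\kappa\rho\int_{\partial B_\cC}|u|^2=c\,k^5\rho\int_{\partial B_\cC}|u|^2 .
\]
All the sets $G_\cC$ are similar to one connected Lipschitz set, so
\[
\int_{G_\cC}|u|^2\leq C\Big(\rho^2\int_{G_\cC}|\nabla u|^2+\rho\int_{\partial B_\cC}|u|^2\Big).
\]
We multiply this by $k^5$ and use $k^5\rho^2\leq1$. For small $c_0$ we get
\[
\int_{G_\cC}|\nabla u|^2+\Phi\geq2c_0\int_{G_\cC}\big(|\nabla u|^2+k^5|u|^2\big).
\]
Subtracting $\re z\int_{G_\cC}|u|^2$ gives \eqref{eq:cell}.
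\end{proof}

Lemma~\ref{lem:cell} applies only to functions that solve the equation in the balls. We therefore need cutoffs that preserve this property.

\begin{lem}\label{lem:cutoff}
For every $k\geq k_0$ there is a Lipschitz function $\psi_k:\R^n\to[0,1]$ that is constant on each ball $B_\cC$, vanishes on $X_{k+1}$, equals one outside $X_k$, and satisfies $|\nabla\psi_k|\leq Ck^2\mathbf 1_{G_k}$ almost everywhere.
\end{lem}

\begin{proof}
Define $\Pi:\R^n\to\R^n$ by
\[
\Pi(x_\cC+s\theta)=x_\cC+2(s-\rho_\cC)_+\,\theta,\qquad 0\leq s\leq2\rho_\cC,\quad |\theta|=1,
\]
and by $\Pi(x)=x$ elsewhere. On each cell, $\Pi$ is $2$-Lipschitz, maps the cell into itself, fixes its boundary, and collapses $B_\cC$ to a point. Let $g_k$ be the continuous function that rises linearly from $0$ to $1$ on the middle third of $[1/(k+1),1/k]$ and is constant on either side. We set $\psi_k=g_k\circ d\circ\Pi$. On $X_{k+1}$ we have $d\circ\Pi\leq1/(k+1)+\sqrt n\,2^{-k-1}$, and outside $X_k$ we have $d\circ\Pi\geq1/k$. The assertions follow from \eqref{eq:k0} and $|g_k'|\leq3k(k+1)$.
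\end{proof}

Let $A$ be the operator $-\Delta+V$ with domain $\mathcal D_\Sigma$. It is symmetric, and it is densely defined because $\Sigma$ has measure zero.

\begin{lem}\label{lem:esa}
The operator $A$ is essentially self-adjoint. The potential $V$ is admissible, and $H_V=\overline A$.
\end{lem}

\begin{proof}
Let $u\in L^2(\Omega)$ satisfy $A^*u=zu$ with $z=\pm i$. We have to show that $u=0$. The function $u$ is a smooth solution of $(-\Delta+V-z)u=0$ in $\Omega\setminus\Sigma$. Put
\[
m_k=\int_{G_k}|u|^2,\qquad e_k=\int_{G_k}|\nabla u|^2 .
\]
For $k>k_0$, the function $\eta=\psi_{k+1}-\psi_{k-1}$ equals one on $L_k$ and is supported in $L_{k-1}\cup L_k\cup L_{k+1}$. We test the equation with $\eta^2\overline u$ and take real parts:
\[
\int\big(|\nabla(\eta u)|^2+V|\eta u|^2\big)=\int|\nabla\eta|^2|u|^2\leq Ck^4(m_{k-1}+m_{k+1}).
\]
On each ball $B_\cC$, the function $\eta u$ is a constant multiple of $u$. So for large $k$, Lemma~\ref{lem:cell} applies to $\eta u$ on every cell of the three layers. Each cell makes a nonnegative contribution to the left-hand side. Keeping only the cells of $L_k$, we obtain
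\begin{equation}\label{eq:three}
e_k+k^5m_k\leq Ck^4(m_{k-1}+m_{k+1}).
\end{equation}
The numbers $M_k=\sup_{j\geq k}m_j$ are at most $\|u\|_{L^2}^2$, and \eqref{eq:three} gives $M_k\leq Ck^{-1}M_{k-1}$ for large $k$. Hence $m_k$ decays faster than every power of $k$. By \eqref{eq:three}, so does $e_k$.

By \eqref{eq:reg} we may also test the equation with $\psi_k\overline u$. Taking imaginary parts, we find
\[
\int_\Omega\psi_k|u|^2=\Big|\im\int_\Omega\overline u\,\nabla u\cdot\nabla\psi_k\Big|
\leq Ck^2\sqrt{m_ke_k}\longrightarrow0 .
\]
Since $\psi_k\to1$ off $\Sigma$, it follows that $u=0$. Thus $A$ is essentially self-adjoint.

Clearly $A\subset T_V$. Every $\varphi\in\mathcal D_\Sigma$ is an $H^1$ limit of test functions that vanish on a fixed neighbourhood of $\Sigma$, outside which $V$ is bounded. Hence, for $u\in\Dom T_V$,
\[
(T_Vu,\varphi)=\int_\Omega(\nabla u\cdot\nabla\overline\varphi+Vu\overline\varphi)=(u,A\varphi).
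\]
Therefore $A\subset T_V\subset A^*=\overline A$, which proves the remaining assertions.
\end{proof}

\begin{lem}\label{lem:compact}
The operator $\mathbf 1_E(H_V-i)^{-1}$ is compact for every bounded measurable set $E\subset\Omega$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:gap}
\|A\varphi\|_{L^2}\geq c_0k^5\|\varphi\|_{L^2}
\end{equation}
whenever $\varphi\in\mathcal D_\Sigma$ has compact support in the interior of $X_k$. For large $l$, the support of $\varphi$ lies in the interior $O$ of $L_k\cup\dots\cup L_l$. As $V$ is bounded on $O$, the Dirichlet realization of $-\Delta+V$ in $O$ is self-adjoint with compact resolvent, and $\varphi$ belongs to its domain. Suppose that $u\in H_0^1(O)$ solves $(-\Delta+V-\lambda)u=0$ with $\lambda$ real and $|\lambda|\leq c_0k^5$. Then
\[
\int_O\big(|\nabla u|^2+(V-\lambda)|u|^2\big)=0 .
\]
By Lemma~\ref{lem:cell}, $u$ vanishes on every $G_\cC$ in these layers, and hence on all of $O$. So this realization has no spectrum in $[-c_0k^5,c_0k^5]$, and \eqref{eq:gap} follows.

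Choose a smooth function $0\leq\chi\leq1$ with compact support in the interior of $X_k$ and equal to one near $\Sigma$. By \eqref{eq:gap},
\begin{equation}\label{eq:near}
\|\chi u\|_{L^2}\leq c_0^{-1}k^{-5}\big(\|H_Vu\|_{L^2}+\|[\Delta,\chi]u\|_{L^2}\big)
\end{equation}
for $u\in\mathcal D_\Sigma$. By Lemma~\ref{lem:esa} and \eqref{eq:reg}, this extends to all $u\in\Dom H_V$. Let $u_j$ tend weakly to zero in $\Dom H_V$, with graph norms at most one. By \eqref{eq:reg} and Rellich's theorem, $[\Delta,\chi]u_j$ and $\mathbf 1_E(1-\chi)u_j$ tend to zero in $L^2$. Hence \eqref{eq:near} gives
\[
\limsup_{j\to\infty}\|\mathbf 1_Eu_j\|_{L^2}\leq c_0^{-1}k^{-5}.
\]
Since $k$ is arbitrary, the proof is complete.
\end{proof}

\begin{rem}\label{rem:below}
The negative part of $w$, rescaled to a cell, is a nonzero compactly supported function on which the quadratic form of $-\Delta+V$ vanishes. The lowest Dirichlet eigenvalue in $O$ is therefore nonpositive, and by the proof above it lies below $-c_0k^5$. This shows that $H_V$ is not bounded below.
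\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
In a cell $\cC$, the function $V$ is supported in a ball of radius $\varepsilon_\cC$ and satisfies $|V|\leq C\varepsilon_\cC^{-2}$. Thus \eqref{eq:weak} follows from
\begin{equation}\label{eq:count}
\sum_{\varepsilon_\cC<t}\varepsilon_\cC^{\,n}\leq Ct^{2p_n},\qquad t>0 .
\end{equation}
If $n=3$ or $4$, the radii $\varepsilon_\cC$ form a sequence in which each term is at most half of the preceding one. The sum is then at most $2t^n$. If $n\geq5$, the $N$ cells of a block share one radius $\varepsilon$, and $\varepsilon^{n-4}=\rho^n/v\leq1/N$. The block contributes at most $\varepsilon^4$. The radii at least halve from block to block, so the sum is at most $2t^4$. The reflection used when $D=-D$ only doubles these bounds. This proves \eqref{eq:count}.

Let $q$ be a bounded potential. Then $T_{V+q}=T_V+q$. By Lemma~\ref{lem:esa}, $V+q$ is admissible and $H:=H_{V+q}$ is the closure of $A+q$. Multiplication by $\mathbf 1_D$ maps $\mathcal D_\Sigma$ into itself and commutes with $A+q$. It therefore commutes with $H$, and
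\begin{equation}\label{eq:split}
H=H^{\rm in}\oplus H^{\rm out}\qquad\text{on } L^2(D)\oplus L^2(\Omega\setminus D),
\end{equation}
where $H^{\rm out}$ does not depend on $q|_D$. This proves (i). Since $q$ is bounded, (ii) follows from Lemma~\ref{lem:compact}.

In \eqref{eq:DN} we may choose $F$ to vanish near $\overline D\cup X_{k_0}\cup\supp q$. Only $H^{\rm out}$ then enters the formula, which proves (iv). If $\Omega=\R^n$, then $\mathbf 1_De^{-itH_0}\to0$ strongly, so
\[
W_\pm\varphi=\lim_{t\to\pm\infty}e^{itH^{\rm out}}(1-\mathbf 1_D)e^{-itH_0}\varphi .
\]
Hence $W_\pm$ and $S_{V+q}$ do not depend on $q|_D$.

It remains to prove unitarity, which can fail for singular potentials of compact support \cite{Pea}. We use Pearson's theorem \cite[Theorem XI.7]{RS}: if $\mathcal J$ is bounded and $H_0\mathcal J-\mathcal JH$ is given, in the sense of forms, by a trace class operator, then $e^{itH_0}\mathcal Je^{-itH}\varphi$ converges as $t\to\pm\infty$ for every $\varphi$ in the absolutely continuous subspace $\mathcal H_{\rm ac}$ of $H$.

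Let $J$ be an exterior cutoff for $X_{k_0}\cup\supp q$. Let $g\in C_c^\infty(\R)$ satisfy $0\leq g\leq1$ and $g=1$ on $[0,R]$. The operator
\[
(JH_0-HJ)g(H_0)=[\Delta,J]g(H_0)
\]
is a finite sum of terms $b_1(x)b_2(-i\nabla)$ with $b_1,b_2\in C_c^\infty(\R^n)$, so it is of trace class. Taking adjoints, we see that Pearson's theorem applies to $\mathcal J=g(H_0)J$. Now let $\varphi\in\mathcal H_{\rm ac}\cap\Dom H$. By \eqref{eq:reg}, $Je^{-itH}\varphi$ is bounded in $H^2$, so
\[
\sup_t\|(1-g(H_0))Je^{-itH}\varphi\|_{L^2}=O(1/R).
\]
Since $e^{-itH}(H-i)\varphi$ tends weakly to zero, (ii) gives $(1-J)e^{-itH}\varphi\to0$. Letting $R\to\infty$, we conclude that $e^{itH_0}e^{-itH}\varphi$ converges as $t\to\pm\infty$. Thus $\varphi$ lies in the ranges of both $W_+$ and $W_-$. These ranges are closed subspaces of $\mathcal H_{\rm ac}$, so both equal $\mathcal H_{\rm ac}$, and $S_{V+q}$ is unitary.
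\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The next two lemmas are the high-energy arguments of Enss and Weder \cite{EW} and of Isozaki \cite{Iso}. We include the proofs to show that they need only $q\in L^2$ and self-adjointness, and no relative bound on $q$. We write $\widehat q(\xi)=\int e^{-i\xi\cdot x}q(x)\,dx$. Constants may now depend on everything except the large parameter $\lambda$ and the time variables.

\begin{lem}\label{lem:EW}
An admissible potential $q\in L^2(\R^n)$ is determined by $S_q$.
\end{lem}

\begin{proof}
Fix $\xi\in\R^n$ and a unit vector $\theta\perp\xi$. Let $\varphi,\psi$ have Fourier transforms in $C_c^\infty(\R^n)$, and put $\varphi_\lambda=e^{i\lambda\theta\cdot x}\varphi$ and $\psi_\lambda=e^{i\lambda\theta\cdot x}\psi$. Then
\[
(e^{-itH_0}\varphi_\lambda)(x)=e^{i(\lambda\theta\cdot x-\lambda^2t)}(e^{-itH_0}\varphi)(x-2\lambda t\theta).
\]
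By non-stationary phase, this is bounded on $\supp q$ by $C(1+\lambda|t|)^{-2}$ for large $\lambda$. Hence
\begin{equation}\label{eq:cook}
\int_\R\|qe^{-itH_0}\varphi_\lambda\|_{L^2}\,dt\leq C/\lambda,
\end{equation}
and the same holds for $\psi_\lambda$. Because $q\in L^2$, every Schwartz function $f$ belongs to $\Dom H_q$, and
\[
W_\pm f=f+i\int_0^{\pm\infty}e^{itH_q}qe^{-itH_0}f\,dt .
\]
By \eqref{eq:cook}, $\|(W_--1)e^{-itH_0}\varphi_\lambda\|_{L^2}\leq C/\lambda$ uniformly in $t$. Using $S_q-1=(W_+-W_-)^*W_-$ and the intertwining relation, we obtain
\[
\begin{split}
i\big((S_q-1)\varphi_\lambda,\psi_\lambda\big)
&=\int_\R\big(W_-e^{-itH_0}\varphi_\lambda,\,qe^{-itH_0}\psi_\lambda\big)\,dt\\
&=\int_\R\big(e^{-itH_0}\varphi_\lambda,\,qe^{-itH_0}\psi_\lambda\big)\,dt+O(\lambda^{-2}).
\end{split}
\]
We substitute $s=2\lambda t$ and apply dominated convergence:
\begin{equation}\label{eq:xray}
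\lim_{\lambda\to\infty}2i\lambda\big((S_q-1)\varphi_\lambda,\psi_\lambda\big)
=\int_{\R^n}q(x)\int_\R(\varphi\overline\psi)(x-s\theta)\,ds\,dx .
\end{equation}
Write $x'$ for the component of $x$ orthogonal to $\theta$. Take $\psi(x)=h(x\cdot\theta)b(\delta x')$ and $\varphi=e^{-i\xi\cdot x}\psi$, where $h$ and $b$ have smooth compactly supported Fourier transforms, $\|h\|_{L^2(\R)}=1$ and $b(0)=1$. As $\delta\to0$, the right-hand side of \eqref{eq:xray} tends to $\widehat q(\xi)$.
\end{proof}

\begin{lem}\label{lem:Iso}
If $\Omega$ is bounded, an admissible potential $q\in L^2(\Omega)$ is determined by the maps $\Lambda_q(z)$, $z\in\mathbb{C}\setminus\R$.
\end{lem}

\begin{proof}
With $\xi$ and $\theta$ as above, put
\[
z=(\lambda+i)^2+|\xi|^2/4,\qquad F_\pm(x)=e^{\pm i(\lambda+i)\theta\cdot x-i\xi\cdot x/2}.
\]
Then $(\Delta+z)F_\pm=0$, $F_+F_-=e^{-i\xi\cdot x}$ and $\im z=2\lambda$. The functions $F_\pm$ are bounded on $\Omega$ uniformly in $\lambda$. Let $J=1-\chi$ be an exterior cutoff for $\supp q$, and take $F=JF_+$ in \eqref{eq:DN}. Since $C_c^\infty(\Omega)\subset\Dom H_q$, we have
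\[
(-\Delta-z)F=qF_+-(H_q-z)(\chi F_+).
\]
Hence $u=F_+-(H_q-z)^{-1}(qF_+)$, and $(\Delta+z)u=qu$ in the sense of distributions. We test this equation with $\chi F_-$. We also apply Green's formula to $u$ and $JF_-$, which is allowed by \eqref{eq:reg}. Adding the two identities gives
\[
\int_{\partial\Omega}\big(F_-\,\Lambda_q(z)F_+-F_+\,\partial_\nu F_-\big)
=\int_\Omega quF_-
=\widehat q(\xi)-\int_\Omega qF_-\,(H_q-z)^{-1}(qF_+).
\]
By self-adjointness, the last integral is at most $C\|q\|_{L^2}^2/\lambda$ in absolute value. Letting $\lambda\to\infty$ recovers $\widehat q(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume (a). If $n\geq4$, the potentials belong to $L^2$, and (b) and (c) follow from Lemmas~\ref{lem:EW} and~\ref{lem:Iso}.

If $n=3$, the potentials belong to $L^{3/2}$, the operators are the form sums, and both statements are known. Such a potential lies in $L^1$ and in the Rollnik class. Its scattering amplitude at momenta $|\xi|=|\xi'|$, which is determined by $S_q$, then differs from a fixed nonzero multiple of $\widehat q(\xi-\xi')$ by a term that tends to zero uniformly as $|\xi|\to\infty$ \cite[Section XI.6]{RS}. This gives (b). By the Lavine--Nachman theorem \cite[Theorem 1.1]{DKS}, complex potentials in $L^{n/2}(\Omega)$ for which zero is not a Dirichlet eigenvalue are determined by their Dirichlet-to-Neumann maps. Applied to $q_1-i$ and $q_2-i$, this gives (c).

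For the counterexample, we translate the coordinates so that $0\in\Omega$. Let $D\Subset\Omega$ be a ball centred at the origin, and take $k_0$ so large that $X_{k_0}\subset\Omega$. The barrier $V$ is then even. Choose a real function $q\in C_c^\infty(D)$ that is not even, and set
\[
q_1(x)=V(x)+q(x),\qquad q_2(x)=V(x)+q(-x).
\]
These potentials are distinct. By Theorem~\ref{thm:barrier}, they lie in $L^{p_n,\infty}$, are admissible in $\R^n$ and in $\Omega$, and have the same scattering operator and the same maps $\Lambda(z)$. Having compact support, they belong to $L^p$ for every $p<p_n$. Thus (b) and (c) both fail when (a) fails.

Finally, the operators $H_{q_1}$ and $H_{q_2}$ in $\Omega$ have compact resolvent, by Theorem~\ref{thm:barrier}(ii). Define a unitary operator by $(\mathcal Ru)(x)=u(-x)$ for $x\in D$ and $(\mathcal Ru)(x)=u(x)$ for $x\notin D$. It maps the common core $\mathcal D_\Sigma$ onto itself and satisfies $\mathcal RH_{q_1}=H_{q_2}\mathcal R$ there. It therefore carries an orthonormal basis of eigenfunctions of $H_{q_1}$ to one of $H_{q_2}$, with the same eigenvalues and the same values outside $D$.
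\end{proof}

\end{document}
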